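\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\rg}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\DeclareMathOperator{\spt}{spt}
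\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\graph}{graph}

\title[An entropy proof of anisotropic Allard regularity]{An entropy proof of the anisotropic Allard regularity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $\varepsilon$-regularity theorem of De Rosa, Firester, and Tsiamis for $m$-varifolds whose anisotropic mean curvature lies in $L^p$, $p>m$, under the quadratic exposed condition. One entropy inequality, whose error term is the tilt-excess, yields both the lower density bound and the strong convergence of blow-ups. No Lipschitz approximation, compactness theorem for integral varifolds, or quasiconvexity is needed. For finite $p$, the proof gives the H\"older exponent $1-\frac mp$ directly.
\end{abstract}

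\maketitle

\section{Introduction}

We give a short proof of the anisotropic version of Allard's regularity theorem~\cite{All72}, which was recently established in all dimensions and codimensions by De Rosa, Firester, and Tsiamis~\cite[Theorem 1.1]{DFT26}.

The obstacle in the anisotropic setting is the lack of a monotonicity formula~\cite{All74}. Allard~\cite{All86} treated hypersurfaces under an assumed lower density bound. In higher codimension, De Philippis, De Rosa, and Ghiraldin~\cite{DDG18} identified the atomic condition as the criterion for rectifiability. De Rosa and Tione~\cite{DT22} used a uniform scalar version of it to prove a Caccioppoli inequality and partial regularity for Lipschitz graphs. Jakimiuk, Kolasi\'nski, and Le\'sniak~\cite{JKL26} then showed that the Caccioppoli inequality is equivalent to their quadratic exposed condition (QEC), recalled in Definition~\ref{def:qec}. Density bounds became available through the anisotropic Michael-Simon inequality. This was proved in increasing generality by De Philippis and Pigati~\cite{DP26}, Firester and Tsiamis~\cite{FT26}, and De Philippis, Gennaioli, Pigati, and Rindler~\cite{DGPR26}. The last two works build on estimates of Gennaioli and Rindler~\cite{GR26}.

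The proof in~\cite{DFT26}, which is the only one we know of, draws on much of this theory. It uses the Michael-Simon inequality of~\cite{DGPR26}, a refinement of the Lipschitz approximation of~\cite{All86}, and the compactness theorem for integral varifolds of~\cite{DP26}. To see that the linearized system is elliptic, it also uses the stability of QEC~\cite{JKL26} and the polyconvexity theorem of De Rosa, Lei, and Young~\cite{DLY25}. We invoke none of these results. Apart from textbook facts about Radon measures and rectifiable sets~\cite{Sim83}, our only input is the interior estimate for elliptic systems with constant coefficients.

\begin{theorem}\label{thm:main}
Let $\Psi\in C^2(\bG(N,m),(0,\infty))$ satisfy \textup{QEC}. Let $p\in(m,\infty]$ with $p\geq2$, let $\alpha\in(0,1)$ with $\alpha\leq1-\frac mp$, and put $\gamma=\frac1{32}$. There are $\ve_\star>0$ and a non-decreasing function $\omega_\star:[0,\ve_\star]\to[0,\infty)$ with $\lim_{t\downarrow0}\omega_\star(t)=0$, depending only on $\Psi,N,m,p,\alpha$, for which the following holds.

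Let $V$ be an integral $m$-varifold in $B_{2r}(x_0)$ with $\Psi$-mean curvature $H_\Psi\in L^p(B_{2r}(x_0),\|V\|)$. Assume that $x_0\in\spt\|V\|$, that $S_0\in\bG(N,m)$, and that
\[
\delta:=\left|\frac{\|V\|(B_{2r}(x_0))}{\omega_m(2r)^m}-1\right|+r^{1-\frac mp}\|H_\Psi\|_{L^p(B_{2r}(x_0),\|V\|)}+r^{-m}\int_{B_{2r}(x_0)}|T_xV-S_0|^2\,d\|V\|\leq\ve_\star.
\]
Then, in orthonormal coordinates in which $x_0=0$ and $S_0=\bR^m\times\{0\}$, we have
\[
V\mres B_{\gamma r}=v(\graph f,1)\mres B_{\gamma r}
\]
for a map $f\in C^{1,\alpha}(B^m_{\gamma r};\bR^{N-m})$ with $f(0)=0$ and
\begin{equation}\label{eq:main}
r^{-1}\|f\|_{L^\infty(B^m_{\gamma r})}+\|Df\|_{L^\infty(B^m_{\gamma r})}+r^\alpha[Df]_{C^{0,\alpha}(B^m_{\gamma r})}\leq\omega_\star(\delta).
\end{equation}
\end{theorem}

This contains~\cite[Theorem 1.1]{DFT26}, which asserts the conclusion for some $\gamma\leq\frac1{16}$ and some $\alpha<\frac12(1-\frac mp)$. Integrality is used only to identify the multiplicity at the very end; see Remark~\ref{rmk:final}. The examples of integrands constructed in~\cite[\S4]{DFT26} are independent of the regularity theorem, and we do not revisit them.

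\subsection{Ideas and strategy of the proof}

As in~\cite{All72,DT22,DFT26}, we prove that the height-excess decays by a blow-up argument. The difficulty is to show that the normalized height functions, which live on different varifolds, converge strongly in $L^2$ to a single-valued function. Traditionally, this is the task of the Lipschitz approximation. We use instead the inequality
\begin{equation}\label{eq:intro}
\int J(f^2)\,d\mu\leq\cE_t(f^2\mu)+C\int f^2|T-S|^2\,d\mu+Ct\int\bigl(|T\nabla f|^2+f^2|H_\Psi|^2\bigr)\,d\mu
\end{equation}
of Proposition~\ref{prop:entropy}. Here $\mu=\|V\|$, $T$ is the tangent plane, $S$ is any fixed plane, $J$ is an explicit strictly convex function, and $\cE_t$ is an entropy of the heat evolution of a measure in $\bR^N$.

The inequality loses nothing on planes. If $f_j^2\mu_j\wto\rho\,\cH^m\mres S$, with vanishing tilt and bounded energy, then letting $j\to\infty$ and $t\downarrow0$ gives $\limsup_j\int J(f_j^2)\,d\mu_j\leq\int_SJ(\rho)$. When the $\mu_j$ converge to a plane of multiplicity one, this is the reverse of Jensen's inequality, so $f_j^2$ cannot oscillate. Since $J$ is superlinear, it cannot concentrate either. Applied to a cutoff function, the same inequality gives the lower density bound.

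The heat-flow computation behind~\eqref{eq:intro} is adapted from~\cite[\S3]{DGPR26}, which in turn builds on~\cite{GR26}. The dissipation estimate for the averaged stress, the spectral cutoff, the use of log-semiconvexity, and a form of the integration by parts all appear there. The error in~\cite{DGPR26} is at least a fixed multiple of the mass. This suffices for a Michael-Simon inequality, but not for the argument just described. Our contribution is to reduce the error to the tilt-excess, to evaluate both ends of the flow without loss, and to deduce strong compactness. We also use a non-negative entropy, so that Fatou's lemma replaces the auxiliary submeasures and Minkowski content bounds of~\cite{DGPR26}. The computation is given in full.

Two further observations shorten the proof. First, expanding QEC to second order shows that the linearized system, multiplied by the transpose of the exposing matrix, is pointwise coercive. This removes the need for quasiconvexity. Second, a smoothed mass ratio changes from one scale to the next by at most a power of the excess. These changes are summable, so the ratio stays close to one without any theorem on the integrality of limits.

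Several other ideas are borrowed. Inequality~\eqref{eq:intro} is of logarithmic Sobolev type; for submanifolds, such inequalities go back to Ecker~\cite{Eck00}. The way we derive a density bound from it is Perelman's non-collapsing argument~\cite[\S4]{Per02}. Convergence of functions along varying measures is treated as in Hutchinson~\cite{Hut86}, and strong convergence through strict convexity is a classical device~\cite{Vis84}. For Rellich theorems on varifolds in the isotropic setting, see~\cite{Men15,Guo24}. De Philippis, Gasparetto, and Schulze~\cite{DGS23} gave a different short proof of the isotropic Allard theorem, based on a weighted monotonicity formula.

\section{Preliminaries}

Let $1\leq m<N$ and $k:=N-m$. We identify a plane $S\in\bG(N,m)$ with the orthogonal projection onto it, and write $S^\perp=I-S$. Matrices carry the Frobenius product and norm; another choice of norm would only change constants. The stress tensor of $\Psi$ is
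\[
B_\Psi(T)=\Psi(T)T+T^\perp\bigl(D\Psi(T)+D\Psi(T)^t\bigr)T.
\]
It is of class $C^1$, and we fix a $C^1$ extension of it to $\bR^{N\times N}$. It satisfies
\begin{equation}\label{eq:B}
B_\Psi(T)T=B_\Psi(T),\qquad TB_\Psi(T)=\Psi(T)T.
\end{equation}

\begin{definition}[\cite{JKL26,DFT26}]\label{def:qec}
The integrand $\Psi$ satisfies QEC if there is $\lambda>0$ such that every $S\in\bG(N,m)$ has an \emph{exposing matrix}, that is, a matrix $\cN\in\bR^{N\times N}$ with
\begin{equation}\label{eq:qec}
|\cN|=1,\qquad\cN S=0,\qquad\la B_\Psi(T),\cN\rg\geq\lambda|T-S|^2\quad\text{for all }T\in\bG(N,m).
\end{equation}
\end{definition}

From now on $\Psi,p,\alpha$ are as in Theorem~\ref{thm:main}. Constants depend only on $\Psi,N,m,p,\alpha$ unless otherwise indicated. For a rectifiable $m$-varifold $V$ in an open set $U$, we write $\mu=\|V\|$ for its weight, $\theta$ for its multiplicity, and $T=T_xV$ for its tangent plane. We call $V$ \emph{admissible} if $\theta\geq1$ holds $\mu$-a.e.\ and $V$ has $\Psi$-mean curvature $H=H_\Psi\in L^p(U,\mu)$, which means that
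\begin{equation}\label{eq:fv}
\int\la B_\Psi(T),Dg\rg\,d\mu=-\int H\cdot g\,d\mu\qquad\text{for all }g\in C^1_c(U;\bR^N).
\end{equation}
Equivalently, $\dv(B_\Psi(T)\mu)=H\mu$, with the divergence taken row by row. Translations and dilations preserve admissibility, as well as the quantity
\[
\Lambda(x,r):=r^{1-\frac mp}\|H\|_{L^p(B_r(x),\mu)}.
\]
The symbol $\wto$ denotes convergence of measures against compactly supported continuous functions. Integrals over a plane are taken with respect to $\cH^m$.

\subsection{QEC and ellipticity}

Let $\cK$ be the convex hull of $B_\Psi(\bG(N,m))$, which is compact. We identify linear maps $S\to S^\perp$ with matrices $L$ such that $L=S^\perp LS$. Parts (i) and (ii) of the next lemma and the Caccioppoli inequality~\eqref{eq:cacc} are known~\cite{DT22,JKL26}; we include their short proofs.

\begin{lemma}\label{lem:algebra}
Let $\cN$ be an exposing matrix for $S\in\bG(N,m)$.
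\begin{enumerate}[(i)]
\item Every matrix in $\cK$ has rank at least $m$.
\item $\cN^tB_\Psi(S)=0$.
\item The bilinear form $Q(L,L'):=\la DB_\Psi(S)[L+L^t],\cN L'\rg$ on linear maps $S\to S^\perp$ satisfies $Q(L,L)\geq2\lambda|L|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a convex combination $X=\sum t_iB_\Psi(T_i)$, with all $t_i>0$, has rank at most $m$. Then $X=XS'$ for some $S'\in\bG(N,m)$. If $\cN'$ exposes $S'$, then $\la X,\cN'\rg=\la X,\cN'S'\rg=0$, so every $T_i$ equals $S'$ by~\eqref{eq:qec}. Hence $X=B_\Psi(S')$, which has rank $m$ by~\eqref{eq:B}. This proves (i).

Given $L:S\to S^\perp$, let $T_s=S+s(L+L^t)+O(s^2)$ be the graph of $sL$. Since $S^\perp T_s=sLT_s$ and $\cN=\cN S^\perp$, we have $\cN T_s=s\cN LT_s$. By~\eqref{eq:B} and~\eqref{eq:qec},
\[
2\lambda s^2|L|^2+o(s^2)\leq\la B_\Psi(T_s),\cN\rg=s\la B_\Psi(T_s),\cN L\rg=s\la\cN^tB_\Psi(S),L\rg+s^2Q(L,L)+o(s^2).
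\]
As $s$ may have either sign, the linear term vanishes, and (iii) follows. The matrix $\cN^tB_\Psi(S)=S^\perp\cN^tB_\Psi(S)S$ is itself a possible choice of $L$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:variation}
Let $V$ be admissible in $U$, let $f\in C^1_c(U)$, and let $A=a+S$ be an affine $m$-plane. Then
\begin{align}
\Bigl|\int T\nabla f\,d\mu\Bigr|&\leq C\int\bigl(|T-S|\,|T\nabla f|+|H|\,|f|\bigr)\,d\mu,\label{eq:ibp}\\
\int f^2|T-S|^2\,d\mu&\leq C\int\bigl(|\nabla f|^2\dist(x,A)^2+f^2|H|\dist(x,A)\bigr)\,d\mu.\label{eq:cacc}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:B}, we have $\Psi(S)T\nabla f=SB_\Psi(T)\nabla f+[\Psi(S)T-SB_\Psi(T)]T\nabla f$. The bracket is Lipschitz in $T$ and vanishes at $T=S$, while $\int B_\Psi(T)\nabla f\,d\mu=-\int fH\,d\mu$. This proves~\eqref{eq:ibp}.

Next, let $\cN$ expose $S$ and test~\eqref{eq:fv} with $g=f^2\cN(x-a)$. By Lemma~\ref{lem:algebra}(ii),
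\[
\int f^2\la B_\Psi(T),\cN\rg\,d\mu=-\int\cN(x-a)\cdot\bigl(2f\,[B_\Psi(T)-B_\Psi(S)]\nabla f+f^2H\bigr)\,d\mu.
\]
Since $|\cN(x-a)|\leq\dist(x,A)$, we obtain~\eqref{eq:cacc} from~\eqref{eq:qec} and Young's inequality.
\end{proof}

\subsection{An entropy inequality}

Let $\Gamma_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $\Phi(s)=s\log(1+s)$. For a finite measure $\nu\geq0$ with compact support in $\bR^N$, and for $t>0$, define
\begin{equation}\label{eq:uw}
u:=\Gamma_t*\nu,\qquad w:=(4\pi t)^{k/2}u,\qquad\cE_t(\nu):=\int u\log(1+w)\,dx=(4\pi t)^{-k/2}\int\Phi(w)\,dx.
\end{equation}
For fixed $t$, dominated convergence shows that $\cE_t$ is continuous under weak convergence of measures supported in a fixed compact set. Since $w\leq t^{-m/2}\nu(\bR^N)$, we have
\begin{equation}\label{eq:crude}
\cE_t(\nu)\leq t^{-m/2}\,\nu(\bR^N)^2.
\end{equation}
We also set
\[
J(s):=\pi^{-k/2}\int_{\bR^k}\Phi\bigl(se^{-|y|^2}\bigr)\,dy,\qquad s\geq0.
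\]
This function is non-negative and strictly convex, and $J(s)/s$ increases strictly to $\infty$. If $\nu=\rho\,\cH^m\mres S$, then $w(x)=\rho_t(Sx)e^{-|S^\perp x|^2/4t}$, where $\rho_t$ is the heat evolution of $\rho$ within $S$. Jensen's inequality therefore gives
\begin{equation}\label{eq:plane}
\cE_t(\rho\,\cH^m\mres S)=\int_SJ(\rho_t)\leq\int_SJ(\rho).
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $V$ be admissible in $U$. For all $f\in C^1_c(U)$, $S\in\bG(N,m)$, and $t>0$,
\begin{equation}\label{eq:entropy}
\int J(f^2)\,d\mu\leq\cE_t(f^2\mu)+C\int f^2|T-S|^2\,d\mu+Ct\int\bigl(|T\nabla f|^2+f^2|H|^2\bigr)\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\nu:=f^2\mu\neq0$. With $u,w$ as in~\eqref{eq:uw}, define
\[
X:=u^{-1}\,\Gamma_t*(B_\Psi(T)\nu),\qquad b:=\dv(uX)=X\nabla u+u\dv X.
\]
The matrix $X$ is an average of stresses, so it lies in $\cK$. Because $\nu$ has compact support, $u$ has Gaussian decay in $x$, and all derivatives of $\log u$ and $X$ grow at most polynomially, locally uniformly in $t>0$. This justifies the differentiations and integrations by parts below.

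\smallskip\noindent\textbf{Step 1: Bounds for $DX$ and $b$.}
Both $u$ and $uX$ solve the heat equation, and therefore
\[
(\partial_t-\Delta)\bigl(u|X-B_\Psi(S)|^2\bigr)=-2u|DX|^2.
\]
Moreover, $u|X-B_\Psi(S)|^2\leq\Gamma_t*(|B_\Psi(T)-B_\Psi(S)|^2\nu)$ by Cauchy-Schwarz. Integrating, we get
\begin{equation}\label{eq:DX}
\int_0^\infty\!\!\int u|DX|^2\,dx\,dt\leq C\int f^2|T-S|^2\,d\mu.
\end{equation}
By~\eqref{eq:fv} and~\eqref{eq:B}, we have $b=\Gamma_t*\bigl(f\,(2B_\Psi(T)T\nabla f+fH)\,\mu\bigr)$. Hence, again by Cauchy-Schwarz,
\begin{equation}\label{eq:b}
\int\frac{|b|^2}{u}\,dx\leq C\int\bigl(|T\nabla f|^2+f^2|H|^2\bigr)\,d\mu\qquad\text{for every }t>0.
\end{equation}

\smallskip\noindent\textbf{Step 2: Almost monotonicity.}
We claim that
\begin{equation}\label{eq:monotone}
\frac{d}{dt}\cE_t(\nu)\geq-C\int\Bigl(u|DX|^2+\frac{|b|^2}{u}\Bigr)\,dx.
\end{equation}
By Lemma~\ref{lem:algebra}(i) and the compactness of $\cK$, the $m$ largest eigenvalues of $X^tX$ lie in a compact subinterval of $(0,\infty)$ that depends only on $\Psi$. Fix $\chi\in C_c^\infty((0,\infty);[0,1])$ equal to $1$ on this interval, extend it by zero, and let $W:=\chi(X^tX)$. The symmetric matrix $W$ is a smooth function of $X$, as one sees by writing $\chi$ as a Fourier integral. Since $\chi(s)^2\leq Cs$ for $s\geq0$, we have
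\begin{equation}\label{eq:W}
I-W^2\geq0,\qquad\tr(I-W^2)\leq k,\qquad|DW|\leq C|DX|,\qquad|W\nabla u|\leq C|X\nabla u|.
\end{equation}

Put $P(s):=s\Phi'(s)-\Phi(s)=\frac{s^2}{1+s}$ and $G(s):=s-\log(1+s)$. For $s\geq0$ they satisfy
\[
sG'=P,\qquad0\leq G\leq s,\qquad0\leq G'\leq1,\qquad0\leq s\Phi''=P'\leq1.
\]
From $\partial_tw=\Delta w+\frac{k}{2t}w$ we obtain
\[
(4\pi t)^{k/2}\frac{d}{dt}\cE_t(\nu)=\int\Bigl(\frac{k}{2t}P(w)-\Phi''(w)|\nabla w|^2\Bigr)\,dx.
\]
The function $e^{|x|^2/4t}w$ is a positive superposition of exponentials of linear functions, so it is log-convex in $x$. Differentiating $\nabla[G(w)]=P(w)\nabla\log w$ thus gives
\[
D^2[G(w)]-\Phi''(w)\nabla w\otimes\nabla w+\frac{P(w)}{2t}I=P(w)\Bigl(D^2\log w+\frac{I}{2t}\Bigr)\geq0.
\]
We take the product of this inequality with $I-W^2$ and integrate. As $\int\Delta[G(w)]\,dx=0$, the result is
\begin{equation}\label{eq:derivative}
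(4\pi t)^{k/2}\frac{d}{dt}\cE_t(\nu)\geq\int\la D^2[G(w)],W^2\rg\,dx-\int\Phi''(w)|W\nabla w|^2\,dx.
\end{equation}
Now $W^2$ is the sum of $Y\otimes Y$ over the columns $Y$ of $W$. Every smooth vector field $Y$ satisfies
\[
\sum_{i,j}\partial_i\partial_j(Y_iY_j)=2\dv(Y\dv Y)+\tr\bigl((DY)^2\bigr)-(\dv Y)^2,
\]
so that
\[
\int\la D^2[G(w)],Y\otimes Y\rg\,dx=\int\Bigl(-2G'(w)(Y\cdot\nabla w)\dv Y+G(w)\bigl[\tr\bigl((DY)^2\bigr)-(\dv Y)^2\bigr]\Bigr)\,dx.
\]
We insert this into~\eqref{eq:derivative} and use the bounds on $G,G',\Phi''$ with Young's inequality to find
\[
\frac{d}{dt}\cE_t(\nu)\geq-C\int\Bigl(u|DW|^2+\frac{|W\nabla u|^2}{u}\Bigr)\,dx.
\]
The claim~\eqref{eq:monotone} follows from~\eqref{eq:W} and $X\nabla u=b-u\dv X$.

\smallskip\noindent\textbf{Step 3: The limit $t\downarrow0$.}
Writing $s=2\sqrt t$, we have
\begin{align*}
\cE_t(\nu)&=\pi^{-N/2}\int\!\!\int_{\bR^N}e^{-|z|^2}\log\bigl(1+w(x+sz)\bigr)\,dz\,d\nu(x),\\
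w(x+sz)&=\pi^{-m/2}s^{-m}\int e^{-|\frac{y-x}{s}-z|^2}\,d\nu(y).
\end{align*}
At $\mu$-a.e.\ $x$, the blow-ups of $\nu$ converge to $f(x)^2\theta(x)\,\cH^m\mres T_xV$, and $\theta(x)\geq1$. At such a point, $\liminf_{t\downarrow0}w(x+sz)\geq f(x)^2e^{-|T^\perp z|^2}$ for every $z$. By Fatou's lemma,
\[
\liminf_{t\downarrow0}\cE_t(\nu)\geq\pi^{-k/2}\int\!\!\int_{\bR^k}f^2e^{-|y|^2}\log\bigl(1+f^2e^{-|y|^2}\bigr)\,dy\,d\mu=\int J(f^2)\,d\mu.
\]
Integrating~\eqref{eq:monotone} over $(0,t)$ and using~\eqref{eq:DX} and~\eqref{eq:b} now proves~\eqref{eq:entropy}.
\end{proof}

\subsection{Density bounds and strong compactness}

We draw two consequences from Proposition~\ref{prop:entropy}. The first was previously deduced from the Michael-Simon inequality; see~\cite{DP26,DFT26}.

\begin{lemma}\label{lem:density}
There is $c_0>0$ such that, if $V$ is admissible in $B_r(x)$, $x\in\spt\mu$, and $\Lambda(x,r)\leq1$, then $\mu(B_r(x))\geq c_0r^m$.
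\end{lemma}

\begin{proof}
Points where $\mu$ has density at least $1$ are dense in $\spt\mu$. Approximating $B_r(x)$ from inside by balls centered at such points, we may assume that $x$ is one of them. Rescale so that $B_r(x)=B_1$, and suppose that $d:=\mu(B_1)\leq1$.

Fix $\varphi\in C_c^1(B_1;[0,1])$ equal to $1$ on $B_{1/2}$. For $M>0$, apply~\eqref{eq:entropy} with $f=\sqrt M\varphi$ and $t=d^{2/p}\leq1$. Using~\eqref{eq:crude} and $\int_{B_1}|H|^2\,d\mu\leq d^{1-2/p}$, we obtain
\[
\frac{J(M)}{M}\,\mu(B_{1/2})\leq\bigl(Md^{1-\frac mp}+C_1\bigr)\,d,
\]
where $C_1$ does not depend on $M$. Choose $M$ with $J(M)/M\geq2^m(1+C_1)$, and then $0<c_0<\min\{1,\omega_m\}$ with $Mc_0^{1-m/p}\leq1$. Thus $\mu(B_1)\leq c_0$ implies $\mu(B_{1/2})\leq2^{-m}c_0$. Since $\Lambda(0,\cdot)$ is non-decreasing, we can iterate and obtain $\mu(B_{2^{-i}})\leq2^{-im}c_0$ for all $i$. This is impossible, because the density at $0$ is at least $1$.
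\end{proof}

The second consequence takes the place of the Lipschitz approximation.

\begin{proposition}\label{prop:compact}
Let $V_j$ be admissible in a ball $U$ centered at $0$, with $0\in\spt\mu_j$, and let $S\in\bG(N,m)$. Suppose that, for a Radon measure $\mu$ on $U$,
\[
\mu_j\wto\mu,\qquad|T-S|^2\mu_j\wto0,\qquad\|H_j\|_{L^p(U,\mu_j)}\to0.
\]
\begin{enumerate}[(i)]
\item We have $\mu\geq\cH^m\mres(S\cap U)$.
\item Suppose that $\mu=\cH^m\mres(S\cap U)$, and that the functions $h_j\in C^1(U)$ satisfy
\[
\sup_j\int_K\bigl(h_j^2+|T\nabla h_j|^2+h_j^2|H_j|^2\bigr)\,d\mu_j<\infty\qquad\text{for every compact }K\subset U.
\]
Then there is $v\in L^2_{\rm loc}(\mu)$ such that $h_j\mu_j\wto v\mu$ and $h_j^2\mu_j\wto v^2\mu$ along a subsequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f_j\in C^1_c(U)$ be uniformly bounded and supported in a fixed compact set, with $\int|T\nabla f_j|^2\,d\mu_j$ bounded. In~\eqref{eq:entropy}, we let $j\to\infty$, apply~\eqref{eq:plane}, and then let $t\downarrow0$. This shows that
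\begin{equation}\label{eq:reverse}
f_j^2\mu_j\wto\rho\,\cH^m\mres S\qquad\Longrightarrow\qquad\limsup_{j\to\infty}\int J(f_j^2)\,d\mu_j\leq\int_SJ(\rho).
\end{equation}

(i) Passing to the limit in~\eqref{eq:ibp} gives $\int S\nabla f\,d\mu=0$ for all $f\in C^1_c(U)$. The slices of $U$ parallel to $S$ are connected, so $\mu$ is the restriction to $U$ of a product $(\cH^m\mres S)\otimes\mu'$, where $\mu'$ is a Radon measure on $S^\perp\cap U$. Each $y\in\{0\}\cup\spt\mu'$ is a limit of points of $\spt\mu_j$. For small $s$, Lemma~\ref{lem:density} therefore yields
\[
c_0s^m\leq\mu(\bar B_s(y))\leq\omega_ms^m\mu'(\bar B_s(y)),
\]
so $\mu'(\{y\})\geq c_0/\omega_m$. Hence $0$ is an isolated point of $\spt\mu'$, with mass $q>0$. Apply~\eqref{eq:reverse} with $f_j=\varphi$, where $\varphi(0)\neq0$ and $\varphi$ is supported close to $0$. We get $q\int_SJ(\varphi^2)\leq\int_SJ(q\varphi^2)$. Since $J(s)/s$ is strictly increasing, this forces $q\geq1$.

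(ii) Let $\varphi\in C^1_c(U)$. By~\eqref{eq:entropy} with $t=1$ and~\eqref{eq:crude}, the integrals $\int J(\varphi^2h_j^2)\,d\mu_j$ are bounded. As $J$ is superlinear, the functions $h_j^2$ are uniformly integrable with respect to $\mu_j$ on compact sets. Pass to a subsequence along which the images of $\mu_j$ under $x\mapsto(x,h_j(x))$ converge weakly in $U\times\bR$, and disintegrate the limit. By uniform integrability, we obtain probability measures $\sigma_x$ on $\bR$ such that
\begin{equation}\label{eq:young}
\int F(x,h_j(x))\,d\mu_j(x)\to\int\!\!\int F(x,y)\,d\sigma_x(y)\,d\mu(x)
\end{equation}
whenever $F$ is continuous, is bounded by a multiple of $1+y^2$, and vanishes for $x$ outside a compact subset of $U$.

Let $\beta(y):=2+\arctan y$ and apply~\eqref{eq:reverse} to $f_j=\varphi\,\beta(h_j)$. In view of~\eqref{eq:young}, it reads
\[
\int\!\!\int J\bigl(\varphi(x)^2\beta(y)^2\bigr)\,d\sigma_x(y)\,d\mu(x)\leq\int J\Bigl(\int\varphi(x)^2\beta(y)^2\,d\sigma_x(y)\Bigr)\,d\mu(x).
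\]
Thus equality holds in Jensen's inequality for $\mu$-a.e.\ $x$. Since $J$ is strictly convex, $\beta^2$ is injective, and $\varphi$ is arbitrary, $\sigma_x$ is a Dirac mass at a point $v(x)$ for $\mu$-a.e.\ $x$. The conclusion now follows from~\eqref{eq:young}.
\end{proof}

\section{Proof of the main theorem}

Let $\phi(y):=c_m(1-|y|^2)_+^2$, where $c_m>0$ is chosen so that $\int_S\phi^2=1$ for $S\in\bG(N,m)$. We define the smoothed mass ratio, and the height-excess over an affine $m$-plane $A$, by
\[
\Theta(x,r):=r^{-m}\int\phi\Bigl(\frac{y-x}{r}\Bigr)^2d\mu(y),\qquad E(A,x,r):=r^{-m-2}\int_{B_r(x)}\dist(y,A)^2\,d\mu(y).
\]

\begin{definition}
Let $V$ be admissible in a neighborhood of $\bar B_r(x)$, and let $0<\eta\leq1$. The ball $B_r(x)$ is \emph{$\eta$-flat}, with respect to $A$, if
\[
x\in\spt\mu,\qquad\mu(B_r(x))\leq2\omega_mr^m,\qquad E(A,x,r)\leq\eta^2,\qquad\Lambda(x,r)\leq\eta.
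\]
\end{definition}

On a flat ball we control the tilt, the height, and the change of the mass ratio. Put $\kappa:=\frac{2}{m+2}$.

\begin{lemma}\label{lem:flat}
If $B_r(x)$ is $\eta$-flat with respect to $A=a+S$, then
\begin{gather}
r^{-m}\int\phi\Bigl(\frac{y-x}{r}\Bigr)^2|T-S|^2\,d\mu(y)\leq C\eta^2,\label{eq:tilt}\\
\dist(y,A)\leq C\eta^\kappa r\qquad\text{for all }y\in\spt\mu\cap B_{r/2}(x),\label{eq:height}\\
|\Theta(x,\tau r)-\Theta(x,r)|\leq C_\tau\eta^\kappa\qquad\text{for all }\tau\in(0,1),\label{eq:drift}
\end{gather}
where $C_\tau$ also depends on $\tau$.
\end{lemma}

\begin{proof}
Rescale so that $B_r(x)=B_1$. The mass bound gives $\|H\|_{L^2(B_1,\mu)}\leq C\eta$, so~\eqref{eq:tilt} follows from~\eqref{eq:cacc} with $f=\phi$.

For~\eqref{eq:height}, suppose that $d:=\dist(y,A)>0$ and let $s:=\frac12\min\{d,1\}$. On $B_s(y)\subset B_1$ the distance to $A$ is at least $d/2$. Lemma~\ref{lem:density} gives $c_0s^md^2\leq4\eta^2$, and hence $d\leq C\max\{\eta^\kappa,\eta\}=C\eta^\kappa$.

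For~\eqref{eq:drift}, let $s\in[\tau,1]$ and $\zeta(y):=\phi(y/s)^2$, so that $\zeta+|\nabla\zeta|\leq C_\tau\phi$. Then
\[
-s^{m+1}\frac{d}{ds}\Theta(0,s)=\int(m\zeta+y\cdot\nabla\zeta)\,d\mu=\sum_{i=1}^Ne_i\cdot\int T\nabla(y_i\zeta)\,d\mu+\int T^\perp y\cdot\nabla\zeta\,d\mu.
\]
In $B_1$ we have $|T^\perp y|\leq|T-S|+\dist(y,A)+\dist(0,A)$. Together with~\eqref{eq:ibp}, this yields
\[
\Bigl|\frac{d}{ds}\Theta(0,s)\Bigr|\leq C_\tau\int\phi\,\bigl(|T-S|+|H|+\dist(y,A)+\dist(0,A)\bigr)\,d\mu\leq C_\tau\eta^\kappa,
\]
by Cauchy-Schwarz,~\eqref{eq:tilt}, and~\eqref{eq:height}. It remains to integrate in $s$.
\end{proof}

We can now prove the decay of the excess.

\begin{proposition}\label{prop:decay}
There are $\tau,\ve\in(0,\frac12)$ with the following property. If $B_r(x)$ is $\eta$-flat and
\[
\eta\leq\ve,\qquad\Lambda(x,r)\leq\ve\eta,\qquad\Theta(x,r)\leq1+\ve,
\]
then $B_{\tau r}(x)$ is $\tau^\alpha\eta$-flat with respect to some affine plane.
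\end{proposition}

\begin{proof}
The forms $Q$ of Lemma~\ref{lem:algebra}(iii) are bounded and coercive, uniformly in $S$ and $\cN$. The interior estimates for systems with constant coefficients~\cite[Chapters 4 and 5]{GM12} thus provide a constant $C_0$ with the following property. If $v\in W^{1,2}_{\rm loc}(S\cap B_1;S^\perp)$ satisfies $\|v\|_{L^2(S\cap B_1)}\leq1$ and
\begin{equation}\label{eq:linear}
\int_SQ(Dv,D\psi)=0\qquad\text{for all }\psi\in C^1_c(S\cap B_1;S^\perp),
\end{equation}
then $v$ is smooth, and its first-order Taylor polynomial $\ell$ at $0$ satisfies $|v(z)-\ell(z)|\leq C_0|z|^2$ for $|z|\leq\frac12$. Since $\alpha<1$, we can fix $\tau\in(0,\frac12)$ with $\omega_mC_0^2\tau^2<\tau^{2\alpha}$.

Suppose that no $\ve$ works for this $\tau$. After rescaling, we find counterexamples $V_j$ with $\ve=\frac1j$, for which $B_1$ is $\eta_j$-flat with respect to $A_j=a_j+S_j$, where $a_j\in S_j^\perp$. Let $\cN_j$ expose $S_j$. Along a subsequence, $S_j\to S$, $\cN_j\to\cN$, and $\mu_j\wto\mu$ in $B_1$. The conditions~\eqref{eq:qec} are closed, so $\cN$ exposes $S$.

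\smallskip\noindent\textbf{Step 1: The blow-up.}
By~\eqref{eq:tilt}, Proposition~\ref{prop:compact} applies in $B_1$. We have $\int\phi^2\,d\mu\leq1=\int_S\phi^2$ and $\phi>0$ in $B_1$, so part (i) forces $\mu=\cH^m\mres(S\cap B_1)$. Define
\[
h_j(y):=\frac{S_j^\perp y-a_j}{\eta_j},\qquad\xi_j:=\frac{T-S_j}{\eta_j},\qquad\text{so that}\quad Dh_j\,T=S_j^\perp\xi_j.
\]
Flatness gives $\int_{B_1}|h_j|^2\,d\mu_j\leq1$, and~\eqref{eq:tilt} gives $\int\phi^2|\xi_j|^2\,d\mu_j\leq C$. By~\eqref{eq:height} we have $|h_j|\leq C/\eta_j$ in $B_1$, so $\int_{B_1}|h_j|^2|H_j|^2\,d\mu_j\to0$. We apply Proposition~\ref{prop:compact}(ii) to the components of $h_j$, and weak compactness to $\xi_j\mu_j$. Along a further subsequence,
\begin{equation}\label{eq:limits}
h_j\mu_j\wto v\mu,\qquad|h_j|^2\mu_j\wto|v|^2\mu,\qquad\xi_j\mu_j\wto\xi\mu.
\end{equation}
Here $v$ takes values in $S^\perp$ and $\|v\|_{L^2(\mu)}\leq1$. The last limit has a density $\xi\in L^2_{\rm loc}(\mu)$ by Cauchy-Schwarz and the Riesz representation theorem.

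\smallskip\noindent\textbf{Step 2: The linearized system.}
On compact subsets of $B_1$, the $L^2(\mu_j)$ norm of $T-S$ tends to zero. We may therefore replace $T$ by $S$ in the limit whenever it multiplies $h_j$ or $\xi_j$. Apply~\eqref{eq:ibp} to the components of $\varphi h_j$, where $\varphi\in C_c^1(B_1)$. The right-hand side tends to zero by Cauchy-Schwarz, so
\[
\int_S\bigl(v\otimes S\nabla\varphi+\varphi\,S^\perp\xi\bigr)=0.
\]
Thus $v\in W^{1,2}_{\rm loc}(S\cap B_1;S^\perp)$ and $Dv=S^\perp\xi$. The identity $\xi_j=T\xi_j+\xi_jS_j$ gives $\xi=S\xi+\xi S$, that is, $\xi S=Dv$. As $\xi$ is symmetric, it follows that $\xi=Dv+Dv^t$.

Next, write $B_\Psi(T)-B_\Psi(S_j)=\eta_jM_j[\xi_j]$, where $M_j:=\int_0^1DB_\Psi(S_j+s(T-S_j))\,ds$. Since $DB_\Psi$ is continuous, the $L^2(\mu_j)$ norm of $M_j-DB_\Psi(S)$ on compact sets also tends to zero. Test~\eqref{eq:fv} with $g=\cN_j\psi$, where $\psi\in C^1_c(B_1;S^\perp)$. Lemma~\ref{lem:algebra}(ii) gives $\la B_\Psi(S_j),\cN_jD\psi\rg=0$, and hence
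\[
\int\la M_j[\xi_j],\cN_jD\psi\rg\,d\mu_j=-\eta_j^{-1}\int H_j\cdot\cN_j\psi\,d\mu_j\to0.
\]
In the limit, $\int_S\la DB_\Psi(S)[Dv+Dv^t],\cN D\psi\rg=0$. Every test function on $S\cap B_1$ extends to such a $\psi$ with $D\psi=D\psi\,S$ along $S$. Therefore $v$ solves~\eqref{eq:linear}.

\smallskip\noindent\textbf{Step 3: The new plane.}
Extend the Taylor polynomial $\ell$ of $v$ to $\bR^N$ by $\ell(y)=\ell(Sy)$. Let $A_j'$ be the graph over $S_j$ of the affine map $a_j+\eta_jS_j^\perp\ell$. Then
\[
\dist(y,A_j')\leq\eta_j\,|h_j(y)-S_j^\perp\ell(S_jy)|,
\]
and $S_j^\perp\ell(S_jy)\to\ell(y)$ uniformly in $B_1$. Expanding the square and using~\eqref{eq:limits}, we find that the excess of $V_j$ satisfies
\[
\limsup_{j\to\infty}\eta_j^{-2}E(A_j',0,\tau)\leq\tau^{-m-2}\int_{S\cap B_\tau}|v-\ell|^2\leq\omega_mC_0^2\tau^2<\tau^{2\alpha}.
\]
Moreover, $\mu_j(B_\tau)\to\omega_m\tau^m$ and $\Lambda(0,\tau)\leq\tau^{1-m/p}\eta_j\leq\tau^\alpha\eta_j$. So $B_\tau$ is $\tau^\alpha\eta_j$-flat for large $j$, which is a contradiction.
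\end{proof}

We fix these values of $\tau$ and $\ve$, and write $r_i:=\tau^i$.

\begin{corollary}\label{cor:iterate}
There is $\eta_0>0$ with the following property. Suppose that $B_1(x)$ is $\eta$-flat, with $\eta\leq\eta_0$, $\Lambda(x,1)\leq\ve\eta$, and $\Theta(x,1)\leq1+\frac\ve2$. Then, for every $i\geq0$, the ball $B_{r_i}(x)$ is $\eta r_i^\alpha$-flat and $\Theta(x,r_i)\leq1+\ve$.
\end{corollary}

\begin{proof}
Choose $\eta_0\leq\ve$ with $C_\tau\sum_{i\geq0}(\eta_0r_i^\alpha)^\kappa\leq\frac\ve2$, and assume the conclusion for the indices $0,\dots,i$. Since $\Lambda(x,r_i)\leq r_i^{1-m/p}\ve\eta\leq\ve\eta r_i^\alpha$, Proposition~\ref{prop:decay} shows that $B_{r_{i+1}}(x)$ is $\eta r_{i+1}^\alpha$-flat. Summing~\eqref{eq:drift} over the radii $r_0,\dots,r_i$ gives $\Theta(x,r_{i+1})\leq1+\ve$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $x_0=0$ and $r=1$. Let $\Sigma:=\spt\mu\cap\bar B_{1/9}$. Fix $\eta\in(0,\eta_1]$, where the constant $\eta_1\leq\eta_0$ is small enough for Steps 3 and 4.

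\smallskip\noindent\textbf{Step 1: The initial scale.}
We claim that there is $\delta_\eta>0$ such that, if $\delta\leq\delta_\eta$, then the hypotheses of Corollary~\ref{cor:iterate} hold at every $x\in\Sigma$, with respect to the plane $S_0$.

Otherwise, they fail for a sequence $V_j,S_{0,j},x_j$ with $\delta_j\to0$. Along a subsequence, $S_{0,j}\to S$, $x_j\to x\in\bar B_{1/9}$, and $\mu_j\wto\mu_\infty$ in $B_2$. Since $\mu_\infty(B_2)\leq\omega_m2^m$, Proposition~\ref{prop:compact}(i) gives $\mu_\infty=\cH^m\mres(S\cap B_2)$. Consequently, the varifolds $V_j$ satisfy
\[
\limsup_{j\to\infty}\mu_j(B_1(x_j))\leq\omega_m,\qquad E(S_{0,j},x_j,1)\to0,\qquad\Theta(x_j,1)\to\int_S\phi(\cdot-x)^2\leq1,
\]
and $\Lambda(x_j,1)\leq\delta_j\to0$. The hypotheses thus hold for large $j$, which proves the claim. We assume from now on that $\delta\leq\delta_\eta$.

\smallskip\noindent\textbf{Step 2: The limiting planes.}
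For $x\in\Sigma$ and $i\geq0$, the ball $B_{r_i}(x)$ is $\eta r_i^\alpha$-flat with respect to a plane $A_{x,i}$ with direction $S_{x,i}$, and $S_{x,0}=S_0$. By~\eqref{eq:tilt},
\begin{equation}\label{eq:tilt-i}
\int_{B_{r_i/2}(x)}|T-S_{x,i}|^2\,d\mu\leq C\eta^2r_i^{m+2\alpha}.
\end{equation}
Compare the bounds for $i$ and $i+1$ on $B_{r_{i+1}/2}(x)$, whose measure is at least $r_i^m/C$ by Lemma~\ref{lem:density}. This gives $|S_{x,i+1}-S_{x,i}|\leq C\eta r_i^\alpha$. Hence $S_{x,i}$ converges to a plane $S^x$, and $|S_{x,i}-S^x|\leq C\eta r_i^\alpha$.

Given distinct $x,y\in\Sigma$, choose $i\geq0$ with $r_{i+1}\leq4|x-y|<r_i$. Comparing~\eqref{eq:tilt-i} for $x$ and for $y$ on $B_{r_i/4}(x)$ gives $|S_{x,i}-S_{y,i}|\leq C\eta r_i^\alpha$. By~\eqref{eq:height}, we also have
\[
|S_{x,i}^\perp(y-x)|\leq\dist(x,A_{x,i})+\dist(y,A_{x,i})\leq C\eta^\kappa r_i^{1+\alpha\kappa}.
\]
Altogether, for all $x,y\in\Sigma$,
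\begin{equation}\label{eq:planes}
|S^x-S_0|\leq C\eta,\qquad|S^x-S^y|\leq C\eta|x-y|^\alpha,\qquad|(S^x)^\perp(y-x)|\leq C\eta^\kappa|x-y|^{1+\alpha\kappa}.
\end{equation}

\smallskip\noindent\textbf{Step 3: The support is a graph without holes.}
If $\eta_1$ is small, then~\eqref{eq:planes} gives $|S^x-S_0|\leq\frac12$ and $|S_0^\perp(y-x)|\leq\frac13|y-x|$ on $\Sigma$. So $\Sigma$ is the graph of a $\frac12$-Lipschitz map $f:K\to S_0^\perp$ over the compact set $K:=S_0(\Sigma)$, and $f(0)=0$.

Suppose that some $z\in S_0\cap B_\gamma$ does not belong to $K$. Let $z'$ be a nearest point of $K$, and put $e:=z-z'\neq0$ and $x:=z'+f(z')$. Since $0\in K$, we have $|z'|<2\gamma$ and $|x|<3\gamma<\frac19$. Thus $\spt\mu\cap B_{r_i}(x)\subset\Sigma$ for large $i$.

Let $V_i$ be the rescaling of $V$ from $B_{r_i}(x)$ to $B_1$. For large $i$, each $y\in\spt\mu_i\cap B_1$ satisfies $|r_iS_0y-e|\geq|e|$, and hence $2y\cdot e\leq r_i$. Any weak limit of the $\mu_i$ in $B_1$ is therefore supported in $\{y\cdot e\leq0\}$. On the other hand, by flatness and~\eqref{eq:tilt}, Proposition~\ref{prop:compact}(i) applies to a subsequence of the $V_i$ with the plane $S^x$. So the support of the limit contains $S^x\cap B_1$. It follows that $S^xe=0$, which is impossible because $S_0e=e$ and $|S^x-S_0|\leq\frac12$. We conclude that $B^m_\gamma=S_0\cap B_\gamma\subset K$.

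\smallskip\noindent\textbf{Step 4: Estimates and multiplicity.}
If $\eta_1$ is small, each $S^x$ is the graph of a linear map $L_x:S_0\to S_0^\perp$, with $|L_x|\leq C\eta$ and $|L_x-L_y|\leq C|S^x-S^y|$. The matrix $S_0^\perp-L_x$ vanishes on $S^x$. For $x=z+f(z)$ and $y=z'+f(z')$, we thus obtain from~\eqref{eq:planes} that
\[
|f(z')-f(z)-L_x(z'-z)|=|(S_0^\perp-L_x)(y-x)|\leq C|(S^x)^\perp(y-x)|\leq C|z'-z|^{1+\alpha\kappa}.
\]
Hence $f$ is differentiable on $B^m_\gamma$, with $Df(z)=L_x$. By~\eqref{eq:planes} and $f(0)=0$, the left-hand side of~\eqref{eq:main} is at most $C\eta$.

In $B_\gamma$ we now have $\mu=\theta\,\cH^m\mres\graph f$, where $\theta$ takes non-negative integer values. At a Lebesgue point $x$ of $\theta$ on this $C^1$ graph, $\theta(x)=\lim_i\Theta(x,r_i)$. The limit is positive by Lemma~\ref{lem:density}, and at most $1+\ve<2$ by Corollary~\ref{cor:iterate}. Therefore $\theta=1$ almost everywhere, and $V\mres B_\gamma=v(\graph f,1)\mres B_\gamma$.

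Finally, set $\ve_\star:=\delta_{\eta_1}$. For $t\leq\ve_\star$, let $\omega_\star(t)$ be the supremum of the left-hand side of~\eqref{eq:main} over all $V$ and $S_0$ with $\delta\leq t$. This function is finite and non-decreasing. The map $f$ is determined by $\Sigma$ and $S_0$ and does not depend on $\eta$, so $\omega_\star(t)\leq C\eta$ whenever $t\leq\min\{\delta_\eta,\ve_\star\}$. Thus $\omega_\star(t)\to0$ as $t\downarrow0$.
\end{proof}

\begin{remark}\label{rmk:final}
Integrality entered only in Step 4, to pass from $0<\theta\leq1+\ve$ to $\theta=1$. If $V$ is merely rectifiable, with $\theta\geq1$ $\|V\|$-a.e., the same proof shows that $\spt\|V\|\cap B_{\gamma r}=\graph f\cap B_{\gamma r}$ for a map $f$ satisfying~\eqref{eq:main}. This is the class of varifolds covered by the isotropic theorem in~\cite{All72}.
\end{remark}

\begin{thebibliography}{DGPR26}

\bibitem[All72]{All72} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

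\bibitem[All74]{All74} W.~K. Allard, \emph{A characterization of the area integrand}, Symposia Mathematica XIV, Academic Press, 1974, 429--444.

\bibitem[All86]{All86} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44}, Amer. Math. Soc., 1986, 1--28.

\bibitem[DDG18]{DDG18} G. De Philippis, A. De Rosa, and F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. \textbf{71} (2018), 1123--1148.

\bibitem[DGS23]{DGS23} G. De Philippis, C. Gasparetto, and F. Schulze, \emph{A short proof of Allard's and Brakke's regularity theorems}, arXiv:2306.02490.

\bibitem[DGPR26]{DGPR26} G. De Philippis, L. Gennaioli, A. Pigati, and F. Rindler, \emph{Scale-invariant bounds on thin sets for measures satisfying a first-order PDE and the anisotropic Michael-Simon inequality}, arXiv:2609.34573.

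\bibitem[DP26]{DP26} G. De Philippis and A. Pigati, \emph{Michael-Simon inequality for anisotropic energies close to the area via multilinear Kakeya-type bounds}, arXiv:2601.10647.

\bibitem[DFT26]{DFT26} A. De Rosa, B. Firester, and R. Tsiamis, \emph{Regularity of varifolds with bounded anisotropic first variation}, arXiv:2609.20459.

\bibitem[DLY25]{DLY25} A. De Rosa, Y. Lei, and R. Young, \emph{Construction of fillings with prescribed Gaussian image and applications}, Arch. Ration. Mech. Anal. (2025).

\bibitem[DT22]{DT22} A. De Rosa and R. Tione, \emph{Regularity for graphs with bounded anisotropic mean curvature}, Invent. Math. \textbf{230} (2022), 463--507.

\bibitem[Eck00]{Eck00} K. Ecker, \emph{Logarithmic Sobolev inequalities on submanifolds of Euclidean space}, J. Reine Angew. Math. \textbf{522} (2000), 105--118.

\bibitem[FT26]{FT26} B. Firester and R. Tsiamis, \emph{The anisotropic Michael-Simon inequality}, arXiv:2608.31164.

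\bibitem[GR26]{GR26} L. Gennaioli and F. Rindler, preprint on Bouchitt\'e's vanishing mass conjecture (2026), as cited in~\cite{DGPR26}.

\bibitem[GM12]{GM12} M. Giaquinta and L. Martinazzi, \emph{An introduction to the regularity theory for elliptic systems, harmonic maps and minimal graphs}, 2nd ed., Edizioni della Normale, Pisa, 2012.

\bibitem[Guo24]{Guo24} Y. Guo, \emph{Green functions on stationary varifolds}, arXiv:2404.00119.

\bibitem[Hut86]{Hut86} J.~E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of surfaces minimising curvature}, Indiana Univ. Math. J. \textbf{35} (1986), 45--71.

\bibitem[JKL26]{JKL26} J. Jakimiuk, S. Kolasi\'nski, and M. Le\'sniak, \emph{Geometry of the atomic condition}, arXiv:2607.22782.

\bibitem[Men15]{Men15} U. Menne, \emph{Sobolev functions on varifolds}, arXiv:1509.01178.

\bibitem[Per02]{Per02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

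\bibitem[Sim83]{Sim83} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, Canberra, 1983.

\bibitem[Vis84]{Vis84} A. Visintin, \emph{Strong convergence results related to strict convexity}, Comm. Partial Differential Equations \textbf{9} (1984), 439--466.

\end{thebibliography}

\end{document}
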